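\documentclass[10pt]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\R{\mathbb{R}}
\def\H{\mathcal{H}}
\def\N{\mathcal{N}}
\def\eps{\varepsilon}

\begin{document}

\title[Generalized Benjamin-Ono equation]{Large data well-posedness for the generalized Benjamin-Ono equation by Picard iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the equation
$\partial_tu+\mathcal{H}\partial_x^2u\pm u^k\partial_xu=0$ is locally
well-posed in $H^s(\R)$, $s>1/2-1/k$, for data of any size. The
argument covers all $k\geq4$ and uses no gauge transformation. Since
linear waves travel in one direction only, the Duhamel formula is, up
to a small error, a Volterra equation in the space variable. The
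ordinary Picard iteration is therefore a contraction for a norm with
an exponential weight in $x$.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}
\subsection{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{gBO}\tag{gBO}
\left\{\begin{array}{l}
\partial_tu+\H\partial_x^2u\pm u^k\partial_xu=0,\quad x,t\in\R,\\
u(x,0)=u_0(x),
\end{array}\right.
\end{equation}
where $k$ is a positive integer, $u_0\in H^s(\R)$, and the Hilbert
transform $\H$ is the Fourier multiplier $-i\,\mathrm{sgn}(\xi)$.

For $k=1$ the flow map is not $\mathcal C^2$ on any $H^s(\R)$
\cite{MST}, so Picard iteration is ruled out. Tao \cite{Tao} reached
$H^1(\R)$ with a gauge transformation, and a localized gauge gives
well-posedness in $H^{1/2}(\R)$ for $k=2$ \cite{KT}.

For $k\geq4$ the threshold is the index $s_k=1/2-1/k$, at which the
$\dot H^s$ norm is preserved by the scaling
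$u\mapsto\lambda^{1/k}u(\lambda x,\lambda^2t)$. Small data can be
handled by a contraction based on local smoothing and maximal function
estimates. This method is due to Kenig, Ponce and Vega \cite{KPV94},
and Molinet and Ribaud \cite{MR1} carried it down to the scaling
index. Its contraction factor contains $\|u\|_{L^k_xL^\infty_T}^k$,
which is at least $\|u_0\|_{L^k}^k$ however small $T$ is.

For large data, the known proofs get around this by transforming the
equation. Molinet and Ribaud \cite{MR2} used the gauge
$P_+(e^{-i\int^xu^k}u)$, with $P_+$ the projection on positive
frequencies, and a compactness argument to treat $s\geq1/2$. Vento
\cite{V1} refined their estimates and obtained all $s>s_k$ when
$k\geq12$. Burq and Planchon \cite{BP} reached $\dot H^{1/4}$ for
$k=4$ by moving the worst paraproduct into the linear part of the
equation. Following them, Vento \cite{V2} treated $k\geq4$,
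$s\geq s_k$, and also $k=3$, $s>1/3$, with a time of existence stated
in terms of the profile of $u_0$. That proof is the simplest one we
know. It paralinearizes the equation, applies a gauge on each dyadic
block, and iterates with a propagator which depends on $u_0$. Along
the way it uses a commutator lemma, a fractional Leibniz rule and a
Christ-Kiselev lemma for reversed norms.

We prove the main theorem of \cite{V1} without any of these tools, by
iterating the original Duhamel formula. The point is that the group
velocity $2|\xi|$ is nonnegative, so a source at $y$ has little effect
at points $x<y$. If $g(x)$ denotes the local smoothing norm of $u$ at
the point $x$ and $m(x)$ a maximal function of $u$, the small data
estimate improves to an inequality of the form
\[
g(x)\lesssim\|u_0\|_{H^s}+\int_{-\infty}^xm(y)^kg(y)\,dy
+\text{terms carrying a power of }T.
\]
A Volterra inequality of this kind needs $m^k$ to be integrable, but
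not to be small. Apart from textbook facts, the only result we quote
is the maximal function estimate (\ref{max}) for the free
Schr\"odinger group.

The ingredients have precedents. Writing a Duhamel term as a
superposition of free waves cut off to half-spaces, plus an error,
comes from work on Schr\"odinger maps \cite{IK,BIKT}. Pornnopparath
\cite{P} applied it to derivative Schr\"odinger equations with small
data, in order to derive inhomogeneous estimates from homogeneous
ones. Lemma \ref{oneside} is an elementary version with a sharp
cutoff. The exponentially weighted norm is Bielecki's device \cite{B}
for Volterra equations. Monotone spatial weights are classical in
energy estimates \cite{K,D}, and a Gronwall argument in $x$ gives the
resolvent bound in \cite{BP}. What we have not seen elsewhere is the
use of the half-line cutoff to remove the smallness condition from the
Picard iteration.

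\subsection{Main results}

For $0<T\leq1$, let $X^s_T$ be the space of
$u\in\mathcal C([0,T];H^s(\R))$ for which
\[
\|u\|_{X^s_T}=\|u\|_{L^\infty_TH^s_x}
+\|D_x^{s+1/2}u\|_{L^\infty_xL^2_T}
+\|D_x^{s-1/4}u\|_{L^4_xL^\infty_T}
+\|P_0u\|_{L^2_xL^\infty_T}
\]
is finite. Here $P_0$ is a smooth projection on low frequencies.

\begin{theorem}\label{main}
Let $k\geq4$, $s>1/2-1/k$ and $R>0$. There is $T=T(s,k,R)>0$ such
that, whenever $\|u_0\|_{H^s}\leq R$, the problem (\ref{gBO}) has
exactly one solution $u$ in $X^s_T$. The map $u_0\mapsto u$ is
Lipschitz from this ball of $H^s(\R)$ into $X^s_T$.
\end{theorem}

The case $k\geq12$ is \cite[Theorem 1]{V1}. The data may be
complex-valued, and real data give real solutions. We do not address
the endpoint $s=s_k$ or the case $k=3$, for which we refer to
\cite{V1,V2}.

Section 2 contains the linear theory. In Section 3 we estimate the
nonlinearity pointwise in $x$ and introduce the weighted norm. Section
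4 completes the proof.

\subsection{Notations}

We write $A\lesssim B$ if $A\leq CB$ with $C$ depending only on $s$,
$k$ and the exponents involved. We put $\langle x\rangle=1+|x|$,
$\hat f(\xi)=\int e^{-ix\xi}f(x)dx$, and let $D^\alpha_x$ be the
multiplier $|\xi|^\alpha$. In $L^r_xL^b_T$ the $L^b([0,T])$ norm in
time is taken first, and $f(x)$ stands for $f(x,\cdot)$. The norm of
an intersection of spaces is the sum of the norms.

Fix $\chi\in\mathcal C_0^\infty(\R)$ equal to $1$ on $[-1/8,1/8]$ and
supported in $[-1/4,1/4]$. Let $P_j$ be the multiplier
$\chi(2^{-j}\xi)$ for $j\geq0$, and $P_j=0$ for $j<0$. The operator
$P_0$ of \cite{V1} is of this form. Set $Q_j=P_j-P_{j-1}$ and call its
symbol $\psi_j$. Thus $Q_0=P_0$, and for $j\geq1$ the function
$\psi_j$ is supported in $2^{j-4}\leq|\xi|\leq2^{j-2}$.

Throughout, $k\geq4$, $s>s_k$ and $0<T\leq1$. In particular $s>1/4$.
We fix $q\in(k,2k)$ such that $s>1/2-1/q$, and set
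\[
\sigma=s+\frac12,\qquad p=\frac qk,\qquad
\theta=1-\frac1p\in\Big(0,\frac12\Big).
\]
We also fix $0<\delta<\min(\theta,\,s-1/2+1/q)$. The only small
parameter is $\eps=T^{\delta/4}$. It enters through
\begin{equation}\label{kappa}
\kappa_j:=\min(1,2^jT^{1/2})\leq2^{j\delta}\eps^2.
\end{equation}

\section{Linear estimates and technical lemmas}
\subsection{Free estimates and resolution space}

Let $V(t)$ be the multiplier $e^{-it\xi|\xi|}$, and put
\[
\Lambda f(t)=\int_0^tV(t-\tau)\partial_xf(\tau)\,d\tau,\qquad
\N(u)=\mp\frac1{k+1}\Lambda(u^{k+1}).
\]
If $f\in L^1_xL^2_T\subset L^1_TL^1_x$, then $\Lambda f$ is well
defined in $\mathcal C([0,T];H^{-2})$. We will see that
$u^{k+1}\in L^1_xL^2_T$ for every $u\in X^s_T$. For such $u$, the
problem (\ref{gBO}), with the nonlinearity in divergence form, is
equivalent to
\begin{equation}\label{duhamel}
u=V(t)u_0+\N(u).
\end{equation}

We use the following estimate from \cite[Theorem 2.5]{KPV91} (see also
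\cite{KR}):
\begin{equation}\label{max}
\Big\|\sup_{t\in\R}|e^{it\partial_x^2}\varphi|\Big\|_{L^4(\R)}
\lesssim\|D_x^{1/4}\varphi\|_{L^2(\R)}.
\end{equation}

\begin{lemma}\label{free}
For $\varphi\in H^s(\R)$ we have
$\|V(t)\varphi\|_{X^s_T}\lesssim\|\varphi\|_{H^s}$.
\end{lemma}

\begin{proof}
The group $V(t)$ is unitary and strongly continuous on $H^s$. The
change of variable $\omega=\xi|\xi|$ and Plancherel's theorem in $t$
give $\int_\R|D_x^{1/2}V(t)\varphi(x)|^2dt=\frac12\|\varphi\|_{L^2}^2$
for each $x$, which controls the second norm. The third follows from
(\ref{max}), since $V(t)=e^{\pm it\partial_x^2}$ on the frequencies
$\pm\xi>0$. For the last one, $h=P_0V(t)\varphi$ satisfies
$\sup_t|h|\leq|h(x,0)|+\int_0^T|\partial_th|\,dt$ and
$\|\partial_th(t)\|_{L^2}\lesssim\|\varphi\|_{L^2}$.
\end{proof}

\begin{definition}
For a function $u$ on $\R\times[0,T]$, put
\[
m_u(x)=\sum_{j\geq0}\|Q_ju(x)\|_{L^\infty_T},\qquad
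g_u(x)=\Big(\sum_{j\geq0}4^{j\sigma}\|Q_ju(x)\|_{L^2_T}^2\Big)^{1/2}.
\]
The space $Y^s_T$ consists of the $u\in L^k_xL^\infty_T$ for which
\[
\|u\|_{Y^s_T}=\|g_u\|_{L^\infty}+\|m_u\|_{L^k\cap L^q}<\infty.
\]
\end{definition}

This is a Banach space, by Fatou's lemma. For $u\in Y^s_T$ we have,
almost everywhere,
\begin{equation}\label{pointwise}
|u|\leq m_u,\qquad|P_ju|\leq m_u,\qquad
\|u(x)\|_{L^2_T}\lesssim g_u(x).
\end{equation}
In particular $u^{k+1}\in L^1_xL^2_T$.

\begin{lemma}\label{embed}
Let $4\leq r\leq\infty$ and $j\geq0$.

(i) If $1/2-1/q<s'<s$, then
$\|u\|_{Y^{s'}_T}\lesssim\|u\|_{X^s_T}$.

(ii) If $\hat\varphi$ is supported in the support of $\psi_j$, then
\begin{equation}\label{block}
\|V(t)\varphi\|_{L^\infty_xL^2_T}\lesssim2^{-j/2}\|\varphi\|_{L^2},
\qquad
\|V(t)\varphi\|_{L^r_xL^\infty_T}
\lesssim2^{j(\frac12-\frac1r)}\|\varphi\|_{L^2}.
\end{equation}

(iii) For all $\varphi\in H^s(\R)$,
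$\|V(t)\varphi\|_{Y^s_T}\lesssim\|\varphi\|_{H^s}$.
\end{lemma}

\begin{proof}
For $j\geq1$, the operator $Q_jD_x^{-\alpha}$ is the convolution with
$2^{j(1-\alpha)}h_\alpha(2^jx)$ for some Schwartz function $h_\alpha$.
For $j=0$ we have $Q_0u=P_1P_0u$. Young's inequality in $x$ therefore
gives
\[
\|Q_ju\|_{L^\infty_xL^2_T}\lesssim2^{-j\sigma}\|u\|_{X^s_T},\qquad
\|Q_ju\|_{L^r_xL^\infty_T}
\lesssim2^{j(\frac12-\frac1r-s)}\|u\|_{X^s_T}.
\]
Summing over $j$ with $r=k,q$ proves (i). Applying these bounds and
Lemma \ref{free} to $V(t)\varphi=(Q_{j-1}+Q_j+Q_{j+1})V(t)\varphi$
proves (ii). Finally (iii) follows from (ii) applied to each
$Q_j\varphi$.
\end{proof}

\subsection{The Duhamel term}

For $f\in L^1_xL^2_T$, $j\geq0$ and $y\in\R$, define
$\varphi_{j,y}=\varphi_{j,y}[f]$ by
\[
\hat\varphi_{j,y}(\xi)=i\xi\psi_j(\xi)e^{-iy\xi}
\int_0^Te^{i\tau\xi|\xi|}f(y,\tau)\,d\tau.
\]
One may think of $V(t)\varphi_{j,y}$ as the free wave emitted by the
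source at $y$. The next lemma says that, up to an error, this wave is
seen only to the right of $y$.

\begin{lemma}\label{oneside}
Let $f\in L^1_xL^2_T\cap L^p_xL^2_T$, $j\geq0$ and $\alpha\geq0$. Then
\begin{equation}\label{source}
\|\varphi_{j,y}\|_{L^2}\lesssim2^{j/2}\kappa_j\|f(y)\|_{L^2_T},
\end{equation}
and on $\R\times[0,T]$ we have
\begin{equation}\label{rep}
D_x^\alpha Q_j\Lambda f(x,t)
=\int_{-\infty}^x\big(D_x^\alpha V(t)\varphi_{j,y}\big)(x)\,dy
+e^\alpha_j(x,t),
\end{equation}
where, for $2\leq r\leq\infty$,
\begin{align}
\label{err1}\|e_j^\alpha\|_{L^\infty_xL^2_T}
&\lesssim2^{j(\alpha-\theta)}\kappa_j\|f\|_{L^p_xL^2_T},\\
\label{err2}\|e_j^\alpha\|_{L^r_xL^\infty_T}
&\lesssim2^{j(\alpha+1-\frac1r-\theta)}\kappa_j\|f\|_{L^p_xL^2_T}.
\end{align}
\end{lemma}

\begin{proof}
Bound $\xi^2\psi_j^2$ by $C2^j|\xi|$, substitute $\omega=\xi|\xi|$ and
use Plancherel's theorem. This gives
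$\|\varphi_{j,y}\|_{L^2}\lesssim2^{j/2}\|f(y)\|_{L^2_T}$. The
Cauchy-Schwarz inequality in $\tau$ gives instead the bound
$2^{3j/2}T^{1/2}\|f(y)\|_{L^2_T}$. Together they prove (\ref{source}).

Extend $f$ by zero for $t\notin[0,T]$. Then
$D_x^\alpha Q_j\Lambda f$ is the space-time convolution
$(\mathbf 1_{t>0}K)*f$, where
\[
K(x,t)=\frac1{2\pi}\int_\R i\xi|\xi|^\alpha\psi_j(\xi)
e^{i(x\xi-t\xi|\xi|)}\,d\xi.
\]
Split the kernel as
\[
\mathbf 1_{t>0}K=\mathbf 1_{x>0}K+E,\qquad
E=(\mathbf 1_{t>0}-\mathbf 1_{x>0})K.
\]
Since
$\int K(x-y,t-\tau)f(y,\tau)d\tau=(D_x^\alpha V(t)\varphi_{j,y})(x)$,
this is (\ref{rep}) with $e_j^\alpha=E*f$. We claim that
\begin{equation}\label{kernel}
|E(x,t)|\lesssim2^{j(\alpha+2)}
\langle2^jx\rangle^{-1}\langle4^jt\rangle^{-2},\qquad|t|\leq1.
\end{equation}
If $j=0$, the function $\xi|\xi|^\alpha\chi(\xi)e^{-it\xi|\xi|}$ is
compactly supported and bounded in $\mathcal C^1$ for $|t|\leq1$, so
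one integration by parts suffices. If $j\geq1$, put $\xi=2^j\eta$,
$x'=2^jx$ and $t'=4^jt$. Then
\[
K=2^{j(\alpha+2)}\int b(\eta)e^{i(x'\eta-t'\eta|\eta|)}d\eta
\]
with a fixed $b\in\mathcal C_0^\infty(\R\setminus\{0\})$. The kernel
$E$ vanishes unless $xt\leq0$. In that region the derivative of the
phase has modulus $|x'|+2|t'||\eta|\gtrsim|x'|+|t'|$, and its higher
derivatives are $O(|t'|)$. Three integrations by parts bound the
integral by $C(1+|x'|+|t'|)^{-3}$, which proves (\ref{kernel}).

Only times $|t|\leq T$ of $E$ contribute to $e^\alpha_j$. On $[-T,T]$
the function $\langle4^jt\rangle^{-2}$ has $L^1$ norm
$\lesssim4^{-j}\kappa_j$ and $L^2$ norm $\lesssim2^{-j}\kappa_j$. If
$1/\rho=1/r+\theta$, then $\rho>1$ and
$\|\langle2^jx\rangle^{-1}\|_{L^\rho}\lesssim2^{-j(1/r+\theta)}$. Now
(\ref{err1}) and (\ref{err2}) follow from Young's inequality, first in
$t$ and then in $x$, where $L^\rho*L^p\subset L^r$.
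\end{proof}

\begin{proposition}\label{lin}
Let $F$ and $f_j$, $j\geq0$, belong to $L^1_xL^2_T$ and satisfy
$Q_jF=Q_jf_j$ for all $j$. Assume that
\[
N(x)=\Big(\sum_{j\geq0}4^{j\sigma}\|f_j(x)\|_{L^2_T}^2\Big)^{1/2}
\]
belongs to $L^1\cap L^p$. Then $z=\Lambda F$ belongs to
$X^s_T\cap Y^s_T$, and
\begin{align}
\label{ling}g_z(x)&\lesssim\int_{-\infty}^xN(y)\,dy
+\eps^2\|N\|_{L^p},\\
\label{linm}\|m_z\|_{L^k\cap L^q}&\lesssim\eps^2\|N\|_{L^1\cap L^p},\\
\label{linX}\|z\|_{X^s_T}&\lesssim\|N\|_{L^1\cap L^p}.
\end{align}
\end{proposition}

\begin{proof}
Since $Q_jz=Q_j\Lambda f_j$, we apply Lemma \ref{oneside} to $f_j$,
noting that $\|f_j(y)\|_{L^2_T}\leq2^{-j\sigma}N(y)$. By Minkowski's
inequality,
\[
g_z(x)\leq\int_{-\infty}^x\Big(\sum_j4^{j\sigma}
\|V(t)\varphi_{j,y}\|_{L^\infty_xL^2_T}^2\Big)^{1/2}dy
+\sum_j2^{j\sigma}\|e^0_j\|_{L^\infty_xL^2_T}.
\]
The integrand is $\lesssim N(y)$ by (\ref{block}) and (\ref{source}).
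The last sum is $\lesssim\eps^2\sum_j2^{j(\delta-\theta)}\|N\|_{L^p}$
by (\ref{err1}) and (\ref{kappa}). This proves (\ref{ling}).
Similarly, for $r\in\{k,q\}$, (\ref{block}), (\ref{source}) and
(\ref{err2}) give
\[
\|Q_jz\|_{L^r_xL^\infty_T}
\lesssim2^{j(1-\frac1r-\sigma)}\kappa_j\|N\|_{L^1\cap L^p}
\leq\eps^22^{j(\frac12-\frac1q-s+\delta)}\|N\|_{L^1\cap L^p}.
\]
The exponent is negative, and (\ref{linm}) follows.

We turn to (\ref{linX}). For $I=[t_1,t_2]\subset[0,T]$, let $N_I$ be
defined like $N$ with $L^2(I)$ in place of $L^2_T$. Taking Fourier
transforms, we see that
\[
Q_j\big(V(-t_2)z(t_2)-V(-t_1)z(t_1)\big)
=\int_\R\varphi_{j,y}[\mathbf 1_If_j]\,dy.
\]
Hence (\ref{source}) and Minkowski's inequality give
\[
\|V(-t_2)z(t_2)-V(-t_1)z(t_1)\|_{H^s}\lesssim\|N_I\|_{L^1}.
\]
The right side is at most $\|N\|_{L^1}$, and tends to $0$ with $|I|$
by dominated convergence. So $z\in\mathcal C([0,T];H^s)$, with norm
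$\lesssim\|N\|_{L^1}$.

Next, let $(\alpha,W)$ be $(s+1/2,L^\infty_xL^2_T)$ or
$(s-1/4,L^4_xL^\infty_T)$, and sum (\ref{rep}) over $j\leq J$. By
(\ref{source}) and almost orthogonality,
$\varphi_y=\sum_{j\leq J}\varphi_{j,y}$ satisfies
$\|\varphi_y\|_{H^s}\lesssim N(y)$. In both cases
$\|e_j^\alpha\|_W\lesssim2^{-j\theta}\|N\|_{L^p}$, by (\ref{err1}) or
(\ref{err2}). Lemma \ref{free} then yields
\[
\|D_x^\alpha P_Jz\|_W
\leq\int_\R\|D_x^\alpha V(t)\varphi_y\|_W\,dy
+\sum_{j\leq J}\|e_j^\alpha\|_W\lesssim\|N\|_{L^1\cap L^p}.
\]
We may let $J\to\infty$, because the norm of $W$ is lower
semicontinuous for convergence of distributions. The same computation
with $J=0$, $\alpha=0$ and $W=L^2_xL^\infty_T$ bounds $P_0z$.
\end{proof}

\section{Nonlinear estimates}
\subsection{A pointwise estimate}

\begin{proposition}\label{nonlin}
Let $u,v\in Y^s_T$, and put $w=u-v$, $z=\N(u)-\N(v)$ and
$B=(\|u\|_{Y^s_T}+\|v\|_{Y^s_T})^k$. There is $C_0=C_0(s,k)$ such that
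\begin{align}
\label{nlg}g_z(x)&\leq C_0\int_{-\infty}^x(m_u+m_v)^kg_w\,dy
+C_0B\big(\|m_w\|_{L^k}+\eps^2\|w\|_{Y^s_T}\big),\\
\label{nlm}\|m_z\|_{L^k\cap L^q}&\leq C_0B\eps^2\|w\|_{Y^s_T},\\
\label{nlX}\|z\|_{X^s_T\cap Y^s_T}&\leq C_0B\|w\|_{Y^s_T}.
\end{align}
\end{proposition}

\begin{proof}
Fix an integer $L$ with $2^L>4(k+1)$. Then $Q_j$ annihilates
$(P_{j-L}u)^{k+1}$. Indeed, this function is zero if $j<L$, and has
spectrum in $|\xi|<2^{j-4}$ otherwise. We may therefore apply
Proposition \ref{lin} to $F=u^{k+1}-v^{k+1}$ and
\[
f_j=\big(u^{k+1}-(P_{j-L}u)^{k+1}\big)
-\big(v^{k+1}-(P_{j-L}v)^{k+1}\big).
\]
Write $P=P_{j-L}$, $\mu=m_u+m_v$ and
$G(a,b)=\sum_{i=0}^ka^ib^{k-i}$. Then
\[
f_j=(w-Pw)\,G(u,Pu)+(v-Pv)\big(G(u,Pu)-G(v,Pv)\big),
\]
so that, by (\ref{pointwise}),
\[
|f_j|\lesssim\mu^k\sum_{l>j-L}|Q_lw|+\mu^{k-1}m_w\sum_{l>j-L}|Q_lv|.
\]
Take the $L^2_T$ norm and multiply by $2^{j\sigma}$. Since
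$\sum_{n<L}2^{n\sigma}<\infty$, Young's inequality in $\ell^2$ gives
\[
N(x)\lesssim\mu(x)^kg_w(x)+\mu(x)^{k-1}m_w(x)g_v(x).
\]
By H\"older's inequality and $kp=q$, it follows that
$\|N\|_{L^1\cap L^p}\lesssim B\|w\|_{Y^s_T}$. Moreover the second term
on the right has $L^1$ norm at most $B\|m_w\|_{L^k}$. The three
estimates now follow from (\ref{ling})--(\ref{linX}).
\end{proof}

\subsection{Contraction in a weighted norm}

Set $\lambda=4^{k+1}C_0$. Given a nonnegative $a\in L^k(\R)$, we put
\[
A(x)=\int_{-\infty}^xa(y)^k\,dy,\qquad
\|w\|_a=\|e^{-\lambda A}g_w\|_{L^\infty}
+\eps^{-1}\|m_w\|_{L^k\cap L^q}.
\]
This is an equivalent norm on $Y^s_T$:
\begin{equation}\label{equiv}
\eps\|w\|_a\leq\|w\|_{Y^s_T}\leq e^{\lambda\|a\|_{L^k}^k}\|w\|_a.
\end{equation}

\begin{proposition}\label{contr}
For each $M>0$ there is $T_0(M)\in(0,1]$ with the following property.
Let $T\leq T_0(M)$ and $\|a\|_{L^k}\leq M$. If $u$ and $v$ belong to
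\[
\mathcal B(a,M)=\big\{u\in Y^s_T:\ \|u\|_{Y^s_T}\leq M,\
\|(m_u-a)_+\|_{L^k}\leq M\eps\big\},
\]
then $\|\N(u)-\N(v)\|_a\leq\frac12\|u-v\|_a$.
\end{proposition}

\begin{proof}
We keep the notation of Proposition \ref{nonlin}. We have
$m_u+m_v\leq2a+b$, where $b=(m_u-a)_++(m_v-a)_+$ satisfies
$\|b\|_{L^k}\leq2M\eps$. Thus $(m_u+m_v)^k\leq4^ka^k+2^kb^k$. The
weight takes care of the large term:
\[
\int_{-\infty}^xa^kg_w\,dy
\leq\|w\|_a\int_{-\infty}^xA'e^{\lambda A}\,dy
\leq\frac1\lambda e^{\lambda A(x)}\|w\|_a.
\]
All the other terms are small. Indeed, by (\ref{equiv}) and the
definition of $\|\cdot\|_a$, each of
\[
\int_\R b^kg_w\,dy,\qquad B\|m_w\|_{L^k},\qquad B\eps\|w\|_{Y^s_T}
\]
is at most $C(M)\eps\|w\|_a$. Hence (\ref{nlg}) and (\ref{nlm}) give
\[
\|z\|_a\leq\Big(\frac{4^kC_0}\lambda+C(M)\eps\Big)\|w\|_a
=\Big(\frac14+C(M)\eps\Big)\|w\|_a.
\]
It remains to choose $T_0(M)$ so that $C(M)T_0(M)^{\delta/4}\leq1/4$.
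\end{proof}

\section{Proof of Theorem \ref{main}}

\textbf{Existence.} Let $\|u_0\|_{H^s}\leq R$, $u_L=V(t)u_0$ and
$a=m_{u_L}$. By Lemma \ref{embed}(iii), and by
(\ref{nlm})--(\ref{nlX}) with $v=0$, there is $C_1$ independent of $T$
such that
\[
\|a\|_{L^k}\leq\|u_L\|_{Y^s_T}\leq C_1R,\qquad
\|\N(u_L)\|_a\leq C_1R^{k+1}.
\]
We define, in this order,
\[
\rho=2C_1R^{k+1},\qquad M=C_1R+e^{\lambda(C_1R)^k}\rho,\qquad
T=T_0(2M).
\]
These numbers depend only on $s$, $k$ and $R$. Suppose that
$\|u-u_L\|_a\leq\rho$. Then $\|u\|_{Y^s_T}\leq M$ by (\ref{equiv}),
and
\[
\|(m_u-a)_+\|_{L^k}\leq\|m_{u-u_L}\|_{L^k}\leq\rho\eps\leq M\eps.
\]
So the closed ball $\{\|u-u_L\|_a\leq\rho\}$ lies in
$\mathcal B(a,2M)$. By Proposition \ref{contr}, the map
$\Phi(u)=u_L+\N(u)$ is a contraction on this ball. It also maps the
ball into itself, because
\[
\|\Phi(u)-u_L\|_a\leq\|\N(u)-\N(u_L)\|_a+\|\N(u_L)\|_a
\leq\frac\rho2+\frac\rho2.
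\]
The fixed point $u$ solves (\ref{duhamel}) and satisfies
$\|u\|_{Y^s_T}\leq M$. It belongs to $X^s_T$ by Lemma \ref{free} and
(\ref{nlX}). If $u_0$ is real, so are the iterates $\Phi^n(u_L)$, and
hence so is $u$.

\medskip
\textbf{Lipschitz dependence.} Let $M>0$ be arbitrary and
$T\leq T_0(2M)$. Let $u,v$ be any two solutions of (\ref{duhamel})
with $Y^s_T$ norms at most $M$, and with data $u_0,v_0\in H^s$. This
time take $a=m_u+m_v$. Then $\|a\|_{L^k}\leq2M$ and
$u,v\in\mathcal B(a,2M)$, so
\[
\|u-v\|_a\leq\|V(t)(u_0-v_0)\|_a+\tfrac12\|u-v\|_a.
\]
By (\ref{equiv}) and Lemma \ref{embed}(iii),
\begin{equation}\label{lip}
\|u-v\|_{Y^s_T}\lesssim\eps^{-1}e^{\lambda(2M)^k}\|u_0-v_0\|_{H^s}.
\end{equation}
Lemma \ref{free} and (\ref{nlX}) give
\[
\|u-v\|_{X^s_T}\lesssim\|u_0-v_0\|_{H^s}+M^k\|u-v\|_{Y^s_T}.
\]
With $M$ and $T$ as in the existence proof, these two bounds show that
$u_0\mapsto u$ is Lipschitz from the ball of radius $R$ into $X^s_T$.

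\medskip
\textbf{Uniqueness.} Let $u,v\in X^s_T$ be solutions with the same
data, and fix $s'\in(1/2-1/q,s)$. By Lemma \ref{embed}(i), their norms
in $Y^{s'}_T$ are bounded by some $M'$. Everything above holds with
$s'$ in place of $s$, with the same $q$ and a smaller $\delta$. Hence
(\ref{lip}) shows that $u=v$ on $[0,T_1]$, where
$T_1=\min(T,T_0(2M'))$ and $T_0$ now corresponds to $s'$. The norms do
not increase when the time interval is restricted. We can therefore
restart at time $T_1$ with the same step, and after finitely many
steps $u=v$ on $[0,T]$. This proves Theorem \ref{main}. \qed

\begin{remark}
The iterates $\Phi^n(u_L)$ are continuous polynomials in $u_0$ with
values in $X^s_T\cap Y^s_T$. By (\ref{equiv}) and (\ref{nlX}) they
converge in this space, uniformly for complex data with
$\|u_0\|_{H^s}\leq R$. The flow map is therefore analytic on the open
ball of radius $R$.
\end{remark}

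\end{document}
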